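# Fair flow rates under ingress discarding without a fluid hypothesis, and a sharp limit on hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musacchio and Walrand proved that a queueing network with ingress discarding nearly attains target flow rates if its fluid model is absorbed, in linear time, by a set on which those rates hold. We remove the fluid hypothesis for a class of networks that contains every feedforward network, with arbitrary loads and tied bottlenecks. Suppose the variances are finite and positive, and the hysteresis below the threshold $N$ has width $o(\sqrt{N\log N})$. Then the long-term rates converge to the weighted max-min fair rates. The width is sharp: for every other width that is $o(N)$, a feedforward network with four stations loses a fixed fraction of a fair rate. For general networks with only finite means, we show that a condition on the time averages of fluid trajectories can replace absorption.

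## 1. Introduction

Several flows share a network of stations. Each flow has renewal arrivals and a fixed route. Each station keeps one queue per flow and uses weighted round robin or a similar rule. Under *ingress discarding*, a queue that reaches a threshold $N$ causes the arrivals of its flow to be turned away until it has fallen to $N-b_N$. The number $b_N=o(N)$ is the width of the hysteresis. We ask whether the long-term flow rates become fair as $N\to\infty$.

The main theorem of Musacchio and Walrand [9, Theorem 4] gives a conditional answer. It assumes that every fluid trajectory is absorbed by a bounded set, and has every class rate equal to its target, after a time proportional to its initial distance from that set. It concludes that the long-term rates are at least $1-\varepsilon$ times the targets for large $N$.

Two queues in series show that this hypothesis is restrictive when bottlenecks are tied. Let both service rates be 1, let the arrival rate exceed 1, and scale the threshold to 1. The state $(1,1)$ is a fluid equilibrium, so it lies in the absorbing set. The trajectory from $(1,1+\delta)$ empties the first queue at time 1, and the first station then idles until time $1+\delta$. The class rates therefore do not settle in time $O(\delta)$. This pause costs the flow itself nothing, but it can harm another flow that shares an upstream station.

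We prove three results.

- **Fairness without a fluid hypothesis (Theorem 2).** Suppose the variances are finite and positive and $b_N=o(\sqrt{N\log N})$. Then the long-term rates converge to the weighted max-min fair rates in every feedforward network. The same holds for arbitrary routes, unless flows that each have three or more bottleneck stations form a cycle in the sense of Section 2.2.
- **Sharpness (Theorem 4).** If $b_N$ is not $o(\sqrt{N\log N})$, this conclusion fails in a feedforward network with three flows. Thus the unconditional statement is false in the model of [9], which allows any $b_N=o(N)$.
- **A weaker fluid hypothesis for all networks (Theorem 3).** With finite means and any $b_N=o(N)$, it suffices that fluid trajectories have the right time averages. This contains [9, Theorem 4].

Section 2 describes the model and Section 3 proves the positive results. Section 4 analyzes the counterexample. The Appendix contains the proofs of the lemmas in Section 3.

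### 1.1. Proof outline

Fluid limits describe times of order $N$. Queues between tied bottlenecks diffuse, so we use times of order $N^2$ and treat the flows in increasing order of weighted fair rate. We show that, at almost every such time, only the first bottleneck of a flow can be near its threshold. There are two steps.

(i) Certain sums of queue lengths are Brownian motions plus functions of bounded variation. They therefore spend no time at critical values.

(ii) Among the order $N$ time windows of length proportional to $N$, many show any prescribed linear service fluctuation of size $o(\sqrt{N\log N})$. We choose a fluctuation that exceeds $b_N$ and breaks the ties. It drains the queues ahead of a full queue, which rules out the remaining unwanted configurations.

### 1.2. Relation to prior work

The model is that of [9], whose method builds on Dai [2]. Conditions for max-min fairness under this scheme were studied in [8]. According to [9], the thesis [7] verifies the fluid hypotheses for a more general network than the switch treated in [9]. We know the thesis only through that description. Hahne [5] proved fairness for round robin with large hop-by-hop windows, which is a different control. Oscillations caused by other controls appear in [1, 10], and Leskelä [6] studies a tandem whose admission depends on one queue. We know of no earlier result that locates a critical hysteresis width.

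The appearance of prescribed fluctuations in some window is the Erdős–Rényi phenomenon [3]. The link between local time and irregularity used in step (i) is classical [4]. The compactness argument in Theorem 3 follows Stolyar [11].

### 1.3. Example network

There are four stations $S,A,B_1,B_2$, with unit weights and nonpreemptive round robin. Put $m=1/400$ and $m'=m/100$.

| Flow | Route | Arrival rate | Mean service times |
|---|---|---|---|
| 1 | $S,A,B_1$ | $102$ | $m,\ 1/2,\ 1$ |
| 2 | $A,B_2$ | $102$ | $1/2,\ 1$ |
| 3 | $S$ | $(1-m)/m'$ | $m'$ |

All interarrival and service times are Erlang with $\kappa$ phases. The case $\kappa=1$ has Poisson arrivals and exponential services. The fair rates are $(1,1,(1-m)/m')$, and they saturate $S$.

When $B_1$ and $B_2$ together hold more than $2N$ customers, flows 1 and 2 are shut off in turn. Wide hysteresis lets this alternation continue without idling $A$, so the excess is not removed. Station $S$ then idles during the pauses of flow 1.

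## 2. Preliminaries

Flow $f\in\{1,\dots,F\}$ has weight $w_f>0$ and visits $\ell_f$ distinct stations. Its arrivals form a renewal process $E_f$ of rate $\alpha_f$. A *class* is a flow at one of its stations. Class $k$ has queue length $Q_k$, cumulative service time $T_k$, and i.i.d. service times of mean $m_k$. All interarrival and service times are independent and strictly positive, with finite means.

The *nodes* of a flow are its source followed by its classes in route order. Expressions such as $j<k$ and $k-1$ refer to this order, and a node inherits the parameters of its flow. Let $D_k$ count departures from a class, or admissions at a source. Paths are right continuous. We write
$$g[s,t]=g(t)-g(s),\qquad Q_{j,k}=\sum_{j<l\le k}Q_l .$$

Stations are work conserving and serve only the first customer of each queue. As in [9], there is a constant $c$ such that classes $k,l$ at one station satisfy
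$$D_k[s,t]/w_k\ \ge\ D_l[s,t]/w_l-c\qquad\text{if }Q_k>0\text{ on }[s,t].\tag{1}$$

Let $N$ and $b=b_N=o(N)$ be nonnegative integers. An arrival is discarded if it finds some queue of its flow at or above $N$. It is admitted if it finds all of them below $N-b$. Our positive results allow any decision in the remaining cases. The *hysteresis rule* of [9] is a special case: a queue raises a flag on reaching $N$ and lowers it on falling to $N-b$, and arrivals are discarded while a flag of their flow is up.

Constants $C$ depend only on the network and may change from line to line.

### 2.1. State description

An interarrival time is *revealed* when it begins. A service time is revealed when its customer reaches the head of the queue. The *residuals* are the unexpired parts of the revealed times. The state consists of the queue lengths, the residuals and the memory of the control. A control obeying the rules above is *admissible* if, given the history at any time, the unrevealed variables are independent with their original laws.

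From some finite time on,
$$\text{each flow }f\text{ has at most }\ell_fN\text{ customers in the network.}\tag{2}$$
Indeed, admission preserves (2). A flow that violates (2) admits nobody, and its nonempty queues keep completing services, by (1) and work conservation. All finite-horizon statements below assume (2).

### 2.2. Fair rates and bottlenecks

A vector $R$ is feasible if $0\le R_f\le\alpha_f$ and $\sum_{k\text{ at }i}m_kR_k\le1$ for each station $i$. The *level* of a flow is $r_f=R_f/w_f$. A source is a *bottleneck* if $R_f=\alpha_f$. A class is a bottleneck if its station is saturated and carries no flow of higher level. From now on $R$ is the weighted max-min fair vector, obtained by progressive filling. It is feasible and positive, and every flow has a bottleneck.

The *tie graph* has the stations as vertices. It has an arc $i\to i'$ if some flow has a bottleneck at $i$, a later one at $i'$, and a still later one at a third station. We use three assumptions.

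**(A1)** All variances are finite. Every bottleneck other than the last one of its flow has service times (for a source, interarrival times) of positive variance.

**(A2)** The tie graph has no directed cycle.

**(A3)** $b_N=o(\sqrt{N\log N})$.

Assumption (A2) holds in every feedforward network, that is, whenever the stations can be numbered so that all routes increase. It also holds for arbitrary routes if at most one flow has more than two bottleneck stations.

Put $x_k(t)=D_k(t)-R_kt+\text{const}$, with constants chosen so that $x_j-x_k=Q_{j,k}$. Define the noise of a class by $n_k=m_kD_k-T_k$, and that of a source by $n_k(t)=E_f(t)-\alpha_ft$. Let $W_i=\sum_{k\text{ at }i}n_k$, and let $I_i$ be the idle time of station $i$. Then
$$\sum_{k\text{ at }i}m_kD_k(t)=t-I_i(t)+W_i(t).\tag{3}$$

For a class $k$ at station $i$, define the following, with sums over the classes at $i$:
$$M_k=\sum_{r_l\ge r_k}m_lw_l,\qquad G_k=\frac{w_k}{M_k}\Big(W_i-\sum_{r_l<r_k}m_lx_l\Big),\qquad \gamma_k=\frac{w_k}{M_k}\Big(1-\sum_{r_l<r_k}m_lR_l\Big)-R_k .$$
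For a source put $G_k=n_k$ and $\gamma_k=\alpha_f-R_f$. Feasibility gives $\gamma_k\ge0$, with equality exactly at bottlenecks. Let $\gamma\in(0,1]$ be a lower bound for the positive $\gamma_k$.

A class is *active* when it is nonempty. A source is active when all queues of its flow are below $N-b$. By (1), (3) and the admission rule,
$$x_k[s,t]\ge\gamma_k(t-s)+G_k[s,t]-C\qquad\text{if }k\text{ is active on }(s,t).\tag{4}$$

For a bottleneck $k$ put $Z_k=x_k-G_k$. At a source, $Z_k$ is nonincreasing. If the set $\mathcal B_i$ of bottleneck classes at station $i$ is nonempty, its members have a common level, and
$$\sum_{k\in\mathcal B_i}m_kZ_k[s,t]=-I_i[s,t].\tag{5}$$
Moreover, $G_k/w_k$ is the same for all $k\in\mathcal B_i$. Hence (1) holds within $\mathcal B_i$ with $Z$ in place of $D$.

## 3. Limit analysis

### 3.1. Sample path bounds

Call a node $k$ *$(\eta,e)$-fast* on an interval $J$ if $x_k[s,t]\ge\eta(t-s)-e$ whenever $k$ is active on $(s,t)\subset J$.

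**Lemma 1.** *Let $j\le k$ be nodes of one flow, and let $\eta\ge0$ and $e\ge1$. Suppose that on $[s,t]$ all nodes up to $j$ are $(\eta,e)$-fast and no class after $k$ reaches $N-b$. Then*
$$x_j(t)\ge\min\Big\{x_j(s)+\eta(t-s),\ N-b+\inf_{[s,t]}x_k\Big\}-Ce .$$

The next lemma shows that a full queue drains the faster queues ahead of it.

**Lemma 2.** *Let $j<k$, $0<\eta\le1$ and $e\ge b+1$. Suppose that on $J=[s_0,s_1]$ we have $|x_k[s,t]|\le e$, and that the classes strictly between $j$ and $k$ are $(\eta,e)$-fast. Put $q=C_1e/\eta$, where $C_1$ is a large constant depending only on the network. The following hold within $J$.*

*(i) $Q_k[s,t]\ge\min\{Q_{j,k-1}(s),(R_k+\eta)(t-s)\}-R_k(t-s)-Ce$.*

*(ii) If $Q_{j,k}\ge N+2q$ on $[s,t]$, then $Q_k(t)\ge\min\{N,\ Q_k(s)+\eta(t-s)/2-Ce\}$.*

*(iii) Suppose also that $j$ is an $(\eta,e)$-fast source with $|n_j[s,t]|\le e$, and that no class after $k$ reaches $N-b$. If $Q_k(\tau)\ge N$ or $\tau\ge s_0+N/\eta$, then*
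$$N-Ce\le Q_k(t)\le Q_{j,k}(t)\le N+Cq\qquad\text{for }t\ge\tau+C(N+q).$$

Call a flow *settled* on an interval if, throughout it, all its bottleneck classes are nonempty and every class after its first bottleneck is below $N-b$.

**Lemma 3.** *Suppose all flows of level less than $r$ are settled on $J=[s_0,s_1]$.*

*(i) Each bottleneck $k$ of these flows satisfies $|Z_k[s,t]|\le C$ on $J$.*

*(ii) Let $b+1\le e\le N$. Suppose that on $J$ we have $W_i[s,t]\ge-e$ at all stations, $|W_i[s,t]|\le e$ at stations carrying only these flows, and $|n_k[s,t]|\le e$ at sources. Then, for these flows and on $[s_0+CN,s_1]$:*

- *every node has $|x_k[s,t]|\le Ce$;*
- *every class that is not a bottleneck has $Q_k\le Ce$;*
- *a first bottleneck that is a class has $|Q_k-N|\le Ce$.*

### 3.2. Windows that break ties

Put $e_N=b_N+\sqrt N$. By (A3) we can choose $\eta_N>0$ with
$$e_N/\eta_N=o(N),\qquad N\eta_N^2=o(\log N).\tag{6}$$
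Fix an integer $L$ and a set $\Theta$ of classes with positive service variance. A *window* is an interval $[jLN,(j+1)LN]$ with $j$ an integer. It is a *$\Theta$-window* if, for all nodes $k$ and all $s,t$ in it,
$$\big|n_k[s,t]-\eta_N1_\Theta(k)D_k[s,t]\big|\le C_0\sqrt N .\tag{7}$$
Here $C_0$ is a large constant depending only on the network. In such a window the classes of $\Theta$ run slightly fast.

**Lemma 4.** *Assume finite variances and (6), and let the initial residuals be $o(N)$. For any $0\le s<t\le1$, with probability tending to 1 the interval $[N^2s,N^2t]$ contains at least $N^{3/4}$ $\Theta$-windows.*

### 3.3. Convergence to fair rates on a compact time interval

Write $\hat g(t)=g(N^2t)/N$. Functions $g^N$ *converge continuously at $t$* if $g^N(t_N)$ has the same limit for all sequences $t_N\to t$.

**Lemma 5.** *(i) Let $g^N$ be uniformly bounded on an interval, and suppose*
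$$\lim_{\delta\downarrow0}\limsup_N\sup_{0\le t-s\le\delta}\big(g^N(s)-g^N(t)\big)=0 .$$
*Then a subsequence converges continuously at all but countably many points.*

*(ii) Almost every path of a nondegenerate Brownian motion has the following property: on any interval, it agrees with any function of bounded variation only on a null set.*

**Theorem 1.** *Assume (A1)–(A3). For any sequence of admissible controls, and of initial states satisfying (2) with residuals $o(N)$, we have $D_k(N^2)/N^2\to R_k$ in probability for all $k$.*

*Proof.* Scale the centered partial sums of the initially unrevealed variables by $N^2$ in the index and by $N$ in space. By the theorems of Donsker and Skorokhod, we may assume that they converge almost surely, uniformly on compact sets, to independent Brownian motions. Every subsequence has a further subsequence along which, almost surely, the conclusion of Lemma 4 eventually holds for each $L$, $\Theta$ and rational $s<t$. Fix such a sample path. It suffices to prove convergence along some subsequence of any given subsequence, so we pass to subsequences freely.

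On this path, $D_k[s,t]\le C(t-s)+O(N)$ on $[0,N^2]$. We may therefore assume that $D_k(N^2t)/N^2$ converges uniformly to a Lipschitz function $d_k(t)$. Each $\hat n_k$ then converges uniformly to a continuous function.

If $d_k(t)=R_kt$, the limit of $\hat n_k$ is a Brownian motion $\beta_k$, obtained by a deterministic rescaling of the original limit. The $\beta_k$ are independent and do not depend on our subsequences. We may assume that Lemma 5(ii) applies to every nondegenerate linear combination of them with coefficients in the countable field generated by the $m_k$ and $w_f$.

We prove the following by induction over the levels.

> There is an open set $O\subset(0,1)$ of full measure such that, for each compact interval $H\subset O$, the flows treated so far are settled on $N^2H$ for all large $N$.

Initially no flow has been treated and $O=(0,1)$. Suppose the claim holds for the levels below $r$. By a diagonal argument, it suffices to work in one compact interval $H\subset O$ with rational endpoints.

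**Step 1: bounds.** Apply Lemma 3(i) on a slightly larger interval, and Lemma 3(ii) on its real-time subintervals of length $CN$, with $e=o(N)$. For each node $l$ of lower level, this shows that $\hat x_l$ has, up to $o(1)$, the increments of $\hat G_j$ for a fixed bottleneck $j$ of its flow.

Substitute these relations level by level. For each node $k$ of level $r$, the increments of $\hat G_k$ on $H$ agree up to $o(1)$ with those of a fixed linear combination of the $\hat n_l$. If $k$ is a bottleneck, this combination has the following property:

$(*)$ It involves no level above $r$. Its terms of level $r$ are exactly the bottleneck classes at the station of $k$, or $k$ itself if $k$ is a source. These terms have positive coefficients.

By (4), on a scaled interval of length $\delta$ all nodes of level $r$ are $(0,e)$-fast, where $\limsup_N e/N\to0$ as $\delta\to0$. Suppose no class after $k$ reaches $N-b$ on such an interval, and take $\delta$ so small that $Ce<N/2$. Lemma 1 with $j=k$ gives
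$$\inf x_k\ge\min\{x_k(s),N-b+\inf x_k\}-Ce,$$
and hence $\inf x_k\ge x_k(s)-Ce$. Using Lemma 1 again with $j=k-1$, when $k$ is a class, we obtain
$$x_k[s,t]\ge-Ce,\qquad \big(x_{k-1}\wedge(x_k+N)\big)[s,t]\ge-Ce-b.\tag{8}$$

The first bound always applies to the last class of a flow. Together with (2), it bounds the increments of all $\hat x_k$ of level $r$ from below on $H$. Every flow has a bottleneck, so (5), or monotonicity of $Z$ at a source, also bounds them from above.

Thus $d_k'=R_k$ on $O$, and so $d_k(t)=R_kt$, for all levels up to $r$. After adding constants, the $\hat x_k$ are bounded on $H$. For each bottleneck $k$ of level $r$, $\hat G_k$ converges uniformly to a constant plus a combination $g_k$ of the $\beta_l$ that has property $(*)$.

Until the induction step is complete, all flows and bottlenecks have level $r$ unless stated otherwise.

**Step 2: the last full queue.** Work backward along a route. Let $O_k$ be the open set of times with a neighborhood on which $\limsup_N\sup\hat Q_l<1$ for all $l>k$. By (8) and Lemma 5(i), we may assume that $\hat x_k$ and, for a class, $\hat Q_k\wedge1$ converge continuously on $O_k$ outside a countable set. Call the second limit $q_k$. If $q_k(t)<1$, then $t\in O_{k-1}$.

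Hence, for all but countably many $t$, each flow has a node $k$, its *frontier*, such that:

- $\hat x_l$ converges continuously at $t$ for every $l\ge k$;
- $q_l(t)<1$ for every $l>k$;
- either $k$ is the source or $q_k(t)=1$.

The frontier is active throughout a fixed neighborhood of $t$ for large $N$. So is each later class with $q_l(t)>0$. We call all these nodes *anchors*. They are bottlenecks, since otherwise (4) would contradict the boundedness of $\hat x$.

Call a station with bottlenecks of level $r$ *anchored* if it contains an anchor, and *loose* otherwise. Call a bottleneck anchored if it is a source or lies at an anchored station. Call it *early* if it precedes the frontier of its flow. These notions depend on $t$.

Suppose a bottleneck class $a$ is active throughout an interval. There, $Z_a$ is nondecreasing up to an additive constant, by (4). By (1), so is $Z_a/w_a-Z_l/w_l$ for each bottleneck $l$ at its station. Apply Helly's theorem on each rational interval of this kind. Apply it also to $\hat Z$ at sources and to the sums in (5). Outside a countable set of times we obtain:

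- for each anchored bottleneck $l$, $\hat x_l$ converges continuously at $t$, and its limit near $t$ is $g_l$ plus a function of bounded variation;
- for each anchored or loose station $i$, the same holds for $\sum_{l\in\mathcal B_i}m_l\hat x_l$, with Brownian part $\sum_{l\in\mathcal B_i}m_lg_l$.

Only countably many functions of bounded variation occur.

**Step 3: critical values are avoided.** Let $j<k$ be anchored bottlenecks of one flow. By $(*)$ and (A1), $g_j-g_k$ is nondegenerate. Lemma 5(ii) gives, for almost every $t$,
$$\lim\hat Q_{j,k}(t)\notin\{0,1\}\quad\text{for all such }j,k.\tag{9}$$

Now let $i$ be loose and let $l\in\mathcal B_i$. If $l$ is early, let $a(l)$ be the frontier of its flow. Otherwise let $a(l)$ be the last anchor before $l$; in this case $\hat x_l-\hat x_{a(l)}\to0$ continuously at $t$. Consider
$$\Phi_i^N=\sum_{l\in\mathcal B_i\text{ early}}m_l\big(\hat Q_{l,a(l)}-1\big).$$
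It converges continuously at $t$ to a nonnegative limit. By Step 2, this limit is the value at $t$ of
$$\sum_{l\in\mathcal B_i}m_l\,(g_l-g_{a(l)})$$
plus one of countably many functions of bounded variation.

The displayed Brownian motion is nondegenerate. If some $l$ is early, then $\beta_l$ is nondegenerate by (A1), and it occurs in none of the $g_{a(l')}$. If no $l$ is early, then each $\beta_{a(l)}$ is nondegenerate and occurs only with negative coefficients. Lemma 5(ii) therefore gives, for almost every $t$,
$$\lim\Phi_i^N(t)>0\quad\text{for every loose station }i.\tag{10}$$

**Step 4: there are no loose stations.** Fix a time $t$ satisfying all the above. Let $\Theta$ be the set of early bottlenecks at loose stations. They have positive variances by (A1). Let $L$ be a large constant depending only on the network.

A frontier class $k$ is active near $t$. There $Z_k$ is $O(N)$ and its increments are at least $-C$. It therefore increases by more than $\sqrt N$ in only $O(\sqrt N)$ windows. By Lemma 4, we can choose a $\Theta$-window in which this happens for no frontier class and whose scaled position tends to $t$.

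Lemma 3(ii) applies to the lower levels in this window, with error $Ce_N$. Delete an initial piece of length $CN$ and call the rest $J$. By (4) and (7), the following hold on $J$ for some constant $c'>0$:

- each frontier class has $|x_k[s,u]|\le Ce_N$ and $Q_k\ge N-o(N)$;
- nodes that are not bottlenecks are $(\gamma,Ce_N)$-fast;
- classes in $\Theta$ are $(c'\eta_N,Ce_N)$-fast.

For the last assertion, an active $l\in\Theta$ satisfies $x_l[s,u]\ge(w_l/M_l)\eta_ND_l[s,u]-Ce_N$. This implies $D_l[s,u]\ge R_l(u-s)-Ce_N$, which we substitute back.

We draw two consequences for a flow with frontier class $k$. They apply to times at least $CN$ before the end of $J$.

*(a) Let $j$ be the last bottleneck before $k$, and fix $0<\varepsilon<1$. If $Q_{j,k}(s)\ge(1+\varepsilon)N$, then $Q_k\ge N$ at some time in $[s,s+CN]$.*

Indeed, if $Q_k(s)<N$, then $Q_{j,k-1}(s)\ge\varepsilon N$. Apply Lemma 2(i) with $\eta=\gamma$ over a time $\varepsilon N/(R_k+\gamma)$. It shows that $Q_k$ gains a fixed positive multiple of $N$.

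*(b) If $Q_k(\tau)\ge N$, then no anchored bottleneck precedes $k$. Moreover, from time $\tau+CN$ to the end of $J$, the flow has at most $N+o(N)$ customers in the classes up to $k$.*

Use Lemma 2 with $\eta=c'\eta_N$, so that $q=o(N)$ by (6). Suppose $j$ is the last anchored bottleneck before $k$. By (9), $Q_{j,k}\ge(1+\varepsilon)N$ throughout $J$ for some $\varepsilon>0$. Lemma 2(ii) then gives $Q_k\ge N$ from time $\tau+o(N)$ on. The flow admits nobody while class $k$ continues to send at rate $R_k$, which contradicts (2) within time $CN$. So no such $j$ exists. All nodes before $k$ are therefore fast, and Lemma 2(iii) completes the proof of (b).

By (9), (a) and (b), *the last early bottleneck of any flow lies at a loose station.*

Suppose a loose station exists. By (A2), choose a loose station $i$ with no arc to another loose station. Each early $l\in\mathcal B_i$ must be the last early bottleneck of its flow. Otherwise $l$, the last early bottleneck and the frontier would give such an arc.

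By (10), there is $\varepsilon>0$ such that, at every time in $J$, some early $l\in\mathcal B_i$ has $Q_{l,a(l)}\ge(1+\varepsilon)N$. By (a) and (b), that flow has $Q_{l,a(l)}\le N+o(N)$ from $CN$ time units later until the end of $J$. Taking $F+1$ times spaced $CN$ apart produces $F+1$ distinct flows. This is a contradiction.

**Step 5: conclusion.** At almost every $t$ there are no loose stations, and hence no early bottlenecks. The frontier of each flow is its first bottleneck. Every later class has $q_l(t)<1$, and those that are not bottlenecks have $q_l(t)=0$. By (9) applied to consecutive bottlenecks, each later bottleneck has $q_l(t)>0$. The flows of level $r$ are thus settled on a neighborhood of $t$ for large $N$, which completes the induction. Step 1 gives $d_k(1)=R_k$ at every level. ∎

### 3.4. Convergence of long-term rates

**Lemma 6.** *Let $t_N=LN$ for a fixed $L$, or let $t_N=N^2$ and assume finite variances. Suppose that $\mathrm P(D_k(t_N)\ge\rho t_N)\to1$ for every sequence of admissible controls and of initial states satisfying (2) with residuals $o(N)$. Then for every $\varepsilon>0$ and all large $N$, from every initial state and under every admissible control,*
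$$\liminf_{t\to\infty}D_k(t)/t\ge(1-\varepsilon)\rho\quad\text{a.s.}$$

We can now state the main result.

**Theorem 2.** *Assume (A1)–(A3). For every $\varepsilon>0$ there is $N_0$ such that, for $N\ge N_0$, every initial state, every admissible control and every class $k$,*
$$(1-\varepsilon)R_k\le\liminf_{t\to\infty}\frac{D_k(t)}t\le\limsup_{t\to\infty}\frac{D_k(t)}t\le(1+\varepsilon)R_k\quad\text{a.s.}$$

*Proof.* Theorem 1 and Lemma 6 give the lower bound. By (2), the counts $D_k$ of one flow differ by bounded amounts. At a bottleneck source, the strong law gives $\limsup D_k(t)/t\le\alpha_f=R_f$. At a saturated station it gives $\limsup\sum m_lD_l(t)/t\le1=\sum m_lR_l$. The lower bounds for the other classes, used with a smaller $\varepsilon$, then give the upper bound. ∎

Without (A1)–(A3), a weak fluid hypothesis suffices. A *fluid trajectory* consists of nondecreasing Lipschitz functions $\bar D_k$ starting at zero, and queues $\bar Q_k=\bar Q_k(0)+\bar D_{k-1}-\bar D_k\ge0$ whose total for flow $f$ is at most $\ell_f$. At almost every time they satisfy these rules:

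- At each station, $\sum m_k\bar D_k'\le1$, with equality if some queue there is positive.
- If $k,l$ share a station and $\bar Q_k>0$, then $\bar D_k'/w_k\ge\bar D_l'/w_l$.
- The rate of a source is at most $\alpha_f$. It equals $\alpha_f$ if all queues of the flow are below 1, and 0 if one of them exceeds 1.

These are the fluid equations of [9] with threshold 1 and zero residuals.

**Theorem 3.** *Assume only finite means and $b_N=o(N)$. Suppose every fluid trajectory has $\limsup_t\bar D_k(t)/t\ge\rho$. Then, for every $\varepsilon>0$ and all large $N$, $\liminf_tD_k(t)/t\ge(1-\varepsilon)\rho$ almost surely, from every initial state and under every admissible control.*

*Proof.* Each rule is a linear constraint on increments, imposed either always or where strict inequalities on the queues hold. The rules therefore survive uniform limits. Hence the set of trajectories is compact, and it is invariant under time shifts. For the same reason, the functional strong law shows that when the residuals are $o(N)$, almost surely all limit points of $N^{-1}(D,Q)(N\cdot)$ are trajectories, as in [9, Theorem 1].

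Fix $0<\rho''<\rho'<\rho$. Every trajectory has a time $t\ge1$ with $\bar D_k(t)>\rho't$. By compactness, these times can be chosen below a common bound $t^*$. Concatenating such intervals gives $\bar D_k(L)\ge\rho'(L-t^*)>\rho''L$ for one large $L$ and all trajectories. Apply Lemma 6 with $t_N=LN$ and $\rho''$ in place of $\rho$. ∎

Under the hypotheses of [9, Theorem 4], each $\bar D_k'$ eventually equals its target. Theorem 3 thus contains that result. It needs no absorbing set, no bound on absorption times, and no unbounded or spread-out interarrival law.

## 4. Analysis of the example network

Consider the network of Section 1.3 under the hysteresis rule. Once (2) holds, the queues, phases, flags and round robin positions form a finite Markov chain, so the long-term rates $\rho_f$ exist. In this section we use the filtration of this chain and its driving clocks.

**Theorem 4.** *There are absolute constants $c_0,\delta_0>0$ with the following property. Fix $\kappa\ge1$ and $b_N=o(N)$. For all large $N$ with $b_N\ge c_0\sqrt{N\log N/\kappa}$, and every initial state,*
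$$\min\{\rho_1/R_1,\ \rho_3/R_3\}\le1-\delta_0\quad\text{a.s.}$$

*Proof.* We show that, from any state satisfying (2), station $S$ idles for a fixed fraction of $[0,3\kappa N^2]$ with probability bounded below.

For $i=1,2$, let $P_i$ be the queue of flow $i$ at $A$. Let $u_i$ be the queue at $B_i$ minus $N-b$, and put $U=u_1+u_2$. Flow $i$ is *held* while the flag of $B_i$ is up. Holding starts at a *trigger*, when $u_i=b$, and ends at a *release*, when $u_i=0$. Throughout, $\{i,j\}=\{1,2\}$.

Drive $A,B_1,B_2$ by Poisson clocks of rates $2\kappa,\kappa,\kappa$. A ring ends a service phase if the station is busy and is wasted otherwise. Let $\Pi_A,\Pi_1,\Pi_2$ be the numbers of rings divided by $\kappa$. Let $Y_A$ and $Y_B$ be the numbers of wasted rings, at $A$ and at the two $B$ stations respectively, divided by $\kappa$. Then $X=\Pi_A-\Pi_1-\Pi_2$ is a symmetric random walk, and
$$U[s,t]=X[s,t]-Y_A[s,t]+Y_B[s,t]+O(1).\tag{11}$$

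Put $a=\epsilon b$, where $\epsilon$ is a small absolute constant chosen below. Consider the three processes $\Pi$, the arrival processes, and the two service renewal processes of $S$. Let $\Omega$ be the event that, on every subinterval of $[0,3\kappa N^2]$ of length at most $10N$, each of their increments is within $a$ of the rate times the length. The Poisson tail bound $2\exp(-\kappa a^2/(CN))$ and a union bound give $\mathrm P(\Omega^c)\le N^{-10}$, if $c_0$ is large in terms of $\epsilon$. Constants in $O(a)$ terms are absolute, and we take $\epsilon$ so small that all such terms are below $b/100$.

**Step 1: elementary bounds on $\Omega$.** When flow 1 is backlogged at $S$, it completes at least $200(t-s)-O(a)$ services there in $[s,t]$, for $t-s\le10N$. Its queue at $S$ is therefore $O(a)$ after time $N$. For $N\le s\le t\le s+10N$ we obtain the following facts.

(F1) If $P_i>0$ on $(s,t)$, then $u_i[s,t]\ge-O(a)$ and $u_j[s,t]\le O(a)$. This follows from round robin.

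(F2) If $i$ is not held on $(s,t)$, then $P_i(t)\ge\min\{N/2,\ P_i(s)+100(t-s)-O(a)\}$. To see this, count arrivals from the last time at which $P_i\ge N-b$, or from $s$ if there is none. The bound extends to longer intervals by using their last $N$ time units.

(F3) A holding period lasts at most $3N$, by (2). During it, only $O(a)$ customers of the flow reach $A$. By (F1), $P_i$ vanishes at some time in the period, so $P_i=O(a)$ at the release.

(F4) $u_i(t)\ge\min\{u_i(s),0\}-O(a)$. Indeed, a flow with $u_i<0$ is not held, so (F2) and (F1) apply.

(F5) If $t\ge20N$ and $u_i(t)<-b$, then $P_i(t)\ge N/2$ and $u_j(t)\le2b$. By (F4), flow $i$ was not held on $[t-5N,t]$, so $P_i\ge N/2$ on $[t-4N,t]$. By (F3), $u_j<b$ at some time in the latter interval, and (F1) applies from that time.

By (F5), after time $20N$ we have $\max_iu_i\le\max\{2b,U+b\}$, and $Y_B$ is constant while $U\ge0$.

**Step 2: when $A$ can idle.** Fix $K$ larger than the constant in (F1). Consider times after $20N$ at which $U\le N/25$.

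- A time is *calm* if neither flow is held, $\max_iP_i\ge b$, and $U\le1.6b$.
- A time is a *handover* if $j$ is held, $i$ is not held, $u_i\le b-Ka$, and $P_i+50P_j\ge10V$, where $V=\max\{u_j,b\}$.

*After a handover, $A$ is busy until the release of $j$. That release is calm or a handover, unless $U$ has exceeded $N/25$.*

Let $\tau$ be the handover and $\tau'$ the release. Evaluate $V$ at $\tau$, and note that $V\le N/20$. Let $\sigma$ be the earlier of $\tau'$ and the first time from $\tau$ on at which $P_j=0$. By (F1), $i$ is not held before $\sigma$. By (F3), $P_j(\sigma)=O(a)$, so $\sigma-\tau\ge P_j(\tau)/2-O(a)$. Now (F2) and (F1) give
$$P_i(\sigma)\ge10V-O(a),\qquad u_j(\sigma)\le V+O(a).$$
Only $O(a)$ customers reach $B_j$ during $[\sigma,\tau']$, so $\tau'-\sigma\le V+O(a)$. Hence $P_i\ge7V$ on this interval and $u_i(\tau')\le4V$. Since $u_j(\tau')=0$, the assertion follows.

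*After a calm time, $A$ is busy until the next trigger*, by (F2). Say flow $j$ triggers. It was not held during the preceding $b/4$ time units, because $u_j$ rises by at most $b/2+O(a)$ in that time. Thus $P_j\ge24b$. The trigger is therefore a handover unless $u_i>b-Ka$, in which case we call it a *coincidence*.

*Within $4N$ of a coincidence there is a calm time or a handover, and $Y_A$ increases by at most $3b$ before it.*

By (F4), both $u_i$ are at least $-O(a)$ during these $4N$ time units. Equation (11) then gives $U\le2b+O(a)$ and the bound on $Y_A$. Some flow $i$ is released within $3N$. A further $b/4$ later it is still not held, and
$$u_i\le b/2+O(a),\qquad P_i\ge24b,\qquad u_j\le2b+O(a).$$
This time is calm or a handover.

**Step 3: coincidences waste little capacity.** Let $\tau_0$ be the first time after $20N$ with $\min_iu_i\le-N/2$, capped at $\kappa N^2$. If the cap is reached, put $\tau_1=\tau_0$. Otherwise let $\tau_1$ be the first later time with $U\ge N/25$, capped at $\tau_0+\kappa N^2$. In the second case, (F5) shows that on $\Omega$ the time $\tau_0$ is calm or a handover. By Step 2, on $\Omega$ the quantity $Y:=Y_A[\tau_0,\tau_1]$ is at most $3b$ times the number of coincidences in this interval.

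Starting from $\tau_0$, let $\zeta_1<\zeta_1'<\zeta_2<\cdots$ be the alternating hitting times of $\{U\ge1.8b\}$ and $\{U\le1.6b\}$. Let $\nu$ be the number of $\zeta_n$ before $\tau_1$.

Assign each coincidence to the last $\zeta_n$ before it. Then $U>1.6b$ from $\zeta_n$ until the coincidence. So $\zeta_n$ follows the preceding calm time, and it does so by at least $b/20$. In particular, different coincidences receive different indices. By (F2), both $P_i$ are positive from $\zeta_n$ to the coincidence, and both $B$ stations are busy. During this period $(u_1,u_2)$ is within $O(1)$ of the planar walk
$$\xi_i(t)=u_i(\zeta_n)+\big(\tfrac12\Pi_A-\Pi_i\big)[\zeta_n,t].$$

A coincidence thus requires both $u_i(\zeta_n)\le b$. It also requires $\xi$ to come within $2Ka$ of $(b,b)$ before either coordinate exceeds $2b$. Scale space by $b$ and time by $\kappa b^2$. The walk converges to a nondegenerate planar Brownian motion whose covariance does not depend on $\kappa$. It starts on the compact segment $\{z_1+z_2=1.8,\ z_1,z_2\le1\}$. Planar Brownian motion does not hit points. So, given the past at $\zeta_n$, the required event has probability at most $\delta$ for large $N$, where $\delta\to0$ as $\epsilon\to0$. By Cauchy–Schwarz the contribution of $\Omega^c$ is negligible, and
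$$\mathrm EY\le3b\delta\,\mathrm E\nu+o(1).$$

The sum $\sum_nX[\zeta_n\wedge\tau_1,\zeta_n'\wedge\tau_1]$ has mean zero. On $\Omega$, $Y_B$ is constant on these intervals. Each completed interval lowers $U$ by at least $0.2b$, and the incomplete one, if any, raises it by at most $N/25$. So (11) gives
$$0\le-\tfrac b6(\mathrm E\nu-1)+N/20+\mathrm EY,$$
and therefore $b\,\mathrm E\nu\le N+6\,\mathrm EY$. For small $\delta$, the two estimates yield
$$\mathrm EY\le4\delta N.\tag{12}$$

**Step 4: $S$ idles.** By (2), $U\le3N+2b$. Between $20N$ and $\tau_0$, both $B$ stations are busy and $U>-N$. By (11), a fall of $X$ by $5N$ forces $\tau_0$ to occur. Let $\Gamma$ be the event that $\tau_0<\kappa N^2$ and
$$\big|X[\tau_0,\tau_0+t]-4t/(\kappa N)\big|\le N/1000\qquad(0\le t\le\kappa N^2).$$
Donsker's theorem and the strong Markov property give $\mathrm P(\Gamma)\ge p$ for an absolute $p>0$ and large $N$. Choose $\epsilon$ so that $4000\delta<p/3$. By (12), the event $\Gamma\cap\Omega\cap\{Y\le N/1000\}$ has probability at least $p/2$.

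On this event, (11) and $U(\tau_0)\ge-2N$ show that $U$ reaches $N/25$ at $\tau_1$. During its last passage from $N/50$ to $N/25$, $Y_B$ is constant. By (11) and the definition of $\Gamma$, this passage lasts at least $\kappa N^2/250$.

Divide the passage into intervals of length $4N$. By (F3), the first $3N$ time units of each contain a time at which flow 2 is not held. At that time $u_1\ge N/50-b$, so flow 1 is held for the next $N/60$ time units. The work done at $S$ during those units is at most
$$m'N+(1-m)N/60+O(a).$$
So $S$ idles for at least $mN/200$ in each interval.

This proves the assertion made at the start of the proof. Apply it to successive intervals of length $3\kappa N^2$. The strong law for bounded martingale differences shows that the long-term idle fraction of $S$ is at least an absolute $\delta_0>0$. Hence $m\rho_1+m'\rho_3\le1-\delta_0$, whereas $mR_1+m'R_3=1$. ∎

**Corollary.** *Let $b_N=o(N)$ and use the hysteresis rule. The long-term rates converge to the weighted max-min fair rates in every feedforward network with finite positive variances if and only if $b_N=o(\sqrt{N\log N})$.*

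*Proof.* Sufficiency is Theorem 2. If $\limsup b_N/\sqrt{N\log N}>0$, then Theorem 4 applies for infinitely many $N$ once $\kappa$ is large. ∎

When $b_N\ge c_0\sqrt{N\log N}$ we may take $\kappa=1$. The failure then occurs with Poisson arrivals and exponential services.

## 5. Conclusion

Under (A1) and (A2), ingress discarding with narrow hysteresis is asymptotically max-min fair, and no fluid model has to be analyzed. The widths for which this holds throughout the class are exactly those that are $o(\sqrt{N\log N})$. We have not determined whether (A2) can be dropped, nor which widths are safe when variances are infinite. In those cases our only result is the conditional Theorem 3.

## Appendix

**Proof of Lemma 1.** Induct on $j$. If $j$ is active throughout $(s,t)$, the claim is immediate. Otherwise let $u$ be the supremum of its inactive times there. Then $x_j(t)\ge x_j(u)+\eta(t-u)-e$. If $j$ is the source, some class $l\le k$ has $Q_l(u)\ge N-b-1$, so $x_j(u)\ge x_k(u)+N-b-1$. If $j$ is a class, then $x_j(u)\ge x_{j-1}(u)-1$. Apply the induction hypothesis on $[s,u]$ and use $x_{j-1}(s)\ge x_j(s)$. ∎

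**Proof of Lemma 2.** (i) We show by induction that, for $j\le l<k$,
$$D_l[s,t]\ge\min\{Q_{j,l}(s),(R_k+\eta)(t-s)\}-Ce .$$
This is trivial if $l=j$ or if $l$ is active throughout. Otherwise let $u$ be the supremum of the inactive times of $l$. Then $D_l[s,u]\ge Q_l(s)+D_{l-1}[s,u]-1$ and $D_l[u,t]\ge(R_k+\eta)(t-u)-e$, which gives the induction step. Take $l=k-1$ and subtract $D_k[s,t]\le R_k(t-s)+e$.

(ii) On an interval where $Q_{j,k-1}\ge q$, apply (i) in steps of length $q/(R_k+\eta)$. For large $C_1$, the error in each full step is at most half the gain. So $Q_k$ increases by at least $\eta/2$ times the length of the interval, minus $Ce$. This proves (ii) if $Q_{j,k-1}\ge q$ on all of $[s,t]$. Otherwise start from the supremum $u$ of the times with $Q_{j,k-1}<q$. There $Q_k(u)\ge N+q-1$, so $Q_k(t)\ge N+q-1-Ce\ge N$.

(iii) Lemma 1, applied to the nodes $k-1$ and $k$, gives
$$Q_k(t)\ge\min\{N,Q_k(s)+\eta(t-s)\}-Ce.$$
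Hence $Q_k\ge N-Ce$ after $\tau$. Suppose $Q_{j,k}\ge N+2q$ on $[s,t]$, where $s\ge\tau$. By (ii), nobody is admitted in this interval after time $s+Cq$. Thus $Q_{j,k}[s,t]\le Cq-R_k(t-s)$. By (2), such an interval starting at $\tau$ ends within time $C(N+q)$. Each later maximal interval of this kind starts at a height of at most $N+2q+1$. ∎

**Proof of Lemma 3.** (i) A bottleneck source is active, so its $Z_k$ is constant. At a station, all of $\mathcal B_i$ is active. Each $Z_k[s,t]$ is then at least $-C$ by (4), and their weighted sum is zero by (5).

(ii) Induct on the level, deleting an initial time $CN$ at each stage. The bounds for lower levels and part (i) give $|x_k[s,t]|\le Ce$ at bottlenecks. By (4), all other nodes are $(\gamma,Ce)$-fast. If the first bottleneck is a class, Lemma 2(iii) gives the queue bounds up to that class. The identity $x_j-x_k=Q_{j,k}$ then bounds the increments at the earlier nodes.

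Treat the later classes in route order. If $l$ is not a bottleneck and $|x_{l-1}[s,t]|\le Ce$, then $Q_l[s,t]\le Ce-\gamma(t-s)$ on its busy intervals. So $Q_l\le Ce$ after time $CN$, and the increment bound passes to $x_l$. ∎

The next bound is used for Lemmas 4 and 6.

**Lemma 7.** *Let $0<\tau\le T$. The number of multiples of $T$ in $[0,t]$ at which some residual exceeds $\tau$ is at most $C\sum(1+v/T)$. The sum is over the variables $v>\tau$ revealed by time $t$, including the initial residuals.*

*Proof.* Call these variables long. A long interarrival time covers at most $1+v/T$ multiples. While a long service is at the head of its queue, the station is busy, and by (1) the other classes there complete at most $C$ services. This period therefore lasts at most $C\tau$ plus the work done on long services during it. The periods belonging to one class are disjoint. Summing over periods and classes proves the bound. ∎

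**Proof of Lemma 4.** With probability tending to 1, at most $CN^2$ variables are revealed by time $N^2$. For a variable $v$ of finite variance,
$$N^2\,\mathrm E\big[1+v/(LN);\ v>\sqrt N\big]=o(N).$$
By Lemma 7, the number of windows that start with a residual above $\sqrt N$ is $o(N)$ in probability.

Consider any other window. For each node, let $v_1,v_2,\dots$ be its variables unrevealed at the start of the window, with mean $\bar v$. Take a constant $L'$ with $L'\bar v\ge2L$ for all nodes. Suppose that every node satisfies
$$\Big|\sum_{i\le p}(v_i-\bar v)+1_\Theta(k)\eta_Np\Big|\le\sqrt N\qquad(p\le L'N).\tag{13}$$
Then fewer than $L'N$ variables of each node are used in the window, and each is at most $3\sqrt N$. The time used by a node differs by $O(\sqrt N)$ from the corresponding partial sum, so (7) follows.

For a node of zero variance, (13) is automatic. For any other node, use blocks of length $B=\lfloor\eta_N^{-2}\rfloor$. By (6), $B\to\infty$ and $B=o(N)$. The drift per block is at most $\sqrt B$. Start the walk in (13) anywhere in $[-\sqrt B,\sqrt B]$. By Donsker's theorem, with probability bounded below it stays in $[-2\sqrt B,2\sqrt B]$ for one block and ends in $[-\sqrt B,\sqrt B]$. There are $O(N\eta_N^2)=o(\log N)$ blocks.

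By independence of the nodes, the window is therefore a $\Theta$-window with conditional probability at least $N^{-o(1)}$. This event is determined by the end of the window. The count of $\Theta$-windows differs from the sum of their conditional probabilities by a martingale of variance $O(N)$. That sum is at least $N^{1-o(1)}$ with probability tending to 1. Chebyshev's inequality completes the proof. ∎

**Proof of Lemma 5.** (i) Take a subsequence that converges on the rationals. The hypothesis forces the limit to have left and right limits along the rationals at every point. These differ at no more than countably many points. At any other point $t$, the hypothesis squeezes $g^N(t_N)$ between values at nearby rationals, up to an arbitrarily small error.

(ii) By Trotter's theorem [12], Brownian motion $\beta$ almost surely has an occupation density $\lambda(t,x)$ that is jointly continuous. Suppose $\beta=g$ on a set of positive measure, where $g$ has bounded variation. Choose a density point $t$ of this set at which $g$ is differentiable. During $[t,t+\delta]$, the path spends time $(1-o(1))\delta$ in an interval of length $O(\delta)$. This contradicts $\sup_x(\lambda(t+\delta,x)-\lambda(t,x))\to0$. ∎

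**Proof of Lemma 6.** By the moment assumption, we can choose $\tau_N\to\infty$ with $\tau_N=o(N)$ and $t_N\mathrm P(v>\tau_N)\to0$ for each interarrival and service law. Call an index $j$ bad if the state at time $jt_N$ violates (2) or has a residual above $\tau_N$. By Lemma 7 and the strong law, the upper density of bad indices is almost surely at most
$$C\max_v\big(t_N\mathrm P(v>\tau_N)+\mathrm E[v;v>\tau_N]\big)=o(1),$$
where the maximum is over the finitely many laws. For every other index, the conditional probability that $D_k[jt_N,(j+1)t_N]\ge\rho t_N$ is $1-o(1)$. This holds uniformly, since otherwise some sequence of states and controls would violate the hypothesis. The strong law for bounded martingale differences gives the result. ∎
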